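\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\sn}{\operatorname{sn}}
\begin{document}

\begin{center}
{\bf INTEGRABLE LATTICE MAPS:\\ EXACT DEGREES FOR $Q_5$, AND A CONVERSE}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section{Contents}

Viallet~\cite{Vi09} found, by computing iterates for randomly chosen coefficients, that the seven-parameter quad equation $Q_5$ has quadratic degree growth. He observed that a biquadratic factor cancels at the second step, and suggested that this first factorization might force all the later ones.

We prove the degree formula. We also prove the suggestion, and its converse, for all quad equations of type Q. These form a dense open subset of the sixteen-parameter space of multilinear relations, with no symmetry assumed. For them, {\em the entropy vanishes exactly when opposite edges of the plaquette carry proportional biquadratics}. The equation is then gauge equivalent to a system which is consistent around the cube. {\em In every other case the entropy is at least $\log 2$}, and this bound is attained.

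Sections 2--4 give the setting and the earlier work, and Section 5 states the results. Sections 6 and 7 show where a common factor of the iterates can come from. Sections 8--10 deduce the theorems.

\section{The setting}

The field $u_{i,j}$ lives on $\mathbb{Z}^2$ and takes values in $\PP^1$. The plaquette $[i,j]$ has corners labelled $0,1,2,12$, with values
\[
(x,x_1,x_2,x_{12})=(u_{i,j},\,u_{i+1,j},\,u_{i,j+1},\,u_{i+1,j+1}).
\]
They satisfy a multilinear relation $Q(x,x_1,x_2,x_{12})=0$ with complex coefficients. We speak of an {\em equation} when $Q$ is the same on all plaquettes, and of a {\em system} when it may vary.

If $a,b,c,d$ are the four corners in any order (with $x_0=x$), then
\[
h_{ab}(x_a,x_b)=\partial_cQ\;\partial_dQ-Q\;\partial_c\partial_dQ
\]
is minus the determinant of $Q$ as a bilinear form in $x_c,x_d$. We regard it as a form of bidegree $(2,2)$ on $\PP^1\times\PP^1$. The biquadratics of the bottom, top, left and right edges, and of one diagonal, are written
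\[
B(x,x_1),\quad T(x_2,x_{12}),\quad L(x,x_2),\quad R(x_1,x_{12}),\quad H(x_1,x_2).
\]
Identities such as $R=L$ are between polynomials in two ordered variables.

Following~\cite{ABS09,Bo11}, a biquadratic form is {\em non-degenerate} if it is non-zero and has no factor involving only one of its variables. It is then irreducible, or a square, or {\em split}, that is, a product of two non-proportional bilinear forms. The relation is of {\em type Q} if its six biquadratics are non-degenerate. This is a non-empty Zariski open condition.

We call a system {\em matched} if all its relations are of type Q and can be scaled so that any two adjacent plaquettes give their common edge the same biquadratic. An equation of type Q is matched if and only if
\begin{equation}\label{match}
R=\lambda L,\qquad T=\mu B\qquad\text{for some constants }\lambda,\mu .
\end{equation}
Indeed, under (\ref{match}) one multiplies $Q$ on $[i,j]$ by $\lambda^{i/2}\mu^{j/2}$.

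A {\em gauge transformation} is a M\"obius change of each $u_{i,j}$, which may depend on the site. We take these with determinant $1$, so that they preserve the matching.

\section{Consistency around the cube: $Q_4$ and $Q_5$}

Consistency around the cube produces a Lax pair~\cite{Ni02,BoSu02}. Adler, Bobenko and Suris~\cite{ABS03,ABS09} showed that the consistent systems of type Q are, up to M\"obius transformations, the four families $Q_1,\dots,Q_4$. The agreement of biquadratics along the edges of the cube is a key step of~\cite{ABS09}. Each family has parameters $\alpha,\beta$, and remains consistent when $[i,j]$ is given parameters $\alpha_i,\beta_j$. The last family is Adler's equation~\cite{Ad98}.

Viallet's $Q_5$, also written $Q_V$, is
\begin{align}
&a_1\,xx_1x_2x_{12}+a_2\,(xx_1x_2+xx_1x_{12}+xx_2x_{12}+x_1x_2x_{12})\nonumber\\
&\quad+a_3\,(xx_1+x_2x_{12})+a_4\,(xx_{12}+x_1x_2)+a_5\,(xx_2+x_1x_{12})\label{q5}\\
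&\quad+a_6\,(x+x_1+x_2+x_{12})+a_7=0.\nonumber
\end{align}
It is the general relation invariant under the left--right and up--down reflections of the plaquette. The family is therefore stable under a common M\"obius change of the four variables~\cite{LeYa}. It has recursion operators~\cite{MWX}, and a non-autonomous extension~\cite{GSL}. The latter amounts to placing an arbitrary $Q$ on one plaquette and reflecting it repeatedly in the edges.

\section{Algebraic entropy}

Initial values are independent variables on a {\em staircase}, a finite lattice path whose steps go right or down. They determine the values above the path, in the rectangle spanned by its ends.

Let $d_{i,j}$ be the sum of the degrees of the rational function $u_{i,j}$ in the separate initial values. This is the count which gives $3$, $5$ and $13$ for the first generic iterates in~\cite{Vi09}. If $N$ initial values are involved, the ordinary total degree lies between $d_{i,j}/N$ and $d_{i,j}$, so it leads to the same entropy.

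For {\em corner data} the staircase runs along the two positive axes. For {\em diagonal data} it runs through the sites with $i+j\in\{-1,0\}$, and we write $d_n$ for the degree on $i+j=n$. The entropy~\cite{BeVi99,TGR,Vi06} is
\[
\epsilon=\lim_{n\to\infty}\frac1n\log d_n .
\]

Hietarinta and Viallet~\cite{HiVi07} used factorization at the site $(2,2)$ to search among quadratic relations, and obtained entropies by fitting finite degree sequences. Roberts and Tran~\cite{RoTr} derived a linear recurrence for the degrees, hence polynomial growth, for the equations of~\cite{ABS03}, for $Q_5$ and for its non-autonomous extension. Their derivation assumes a conjecture on the common factors. Mase~\cite{Ma24} gave a rigorous method for computing lattice degrees, which counts the occurrences of constant singular values. For type Q the singularities lie on curves instead. Such singular solutions of $Q_1,\dots,Q_4$, and an associated tau function, are studied in~\cite{At11,AtJo}.

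We know of no earlier unconditional proof of the growth of $Q_5$, nor of a result determining which equations of type Q have zero entropy.

\section{$Q_5$ and its converse}

Write $u_{i,j}$ as a pair $U_{i,j}$ of coprime polynomials, homogeneous in the two projective coordinates of each initial value. Solving the relation on $[i,j]$ gives the pair $f_{i,j}\,U_{i+1,j+1}$. The polynomial $f_{i,j}$ is {\em the factor which cancels}. Let $A_{i,j}$ be the number of plaquettes one has to solve in order to reach $u_{i,j}$.

\begin{theorem}\label{t1}
Take any matched system and any staircase. Then $f_{i,j}$ is constant when $(i,j)$ is on the staircase, and, up to constant factors,
\begin{equation}\label{ff}
f_{i,j}\;f_{i+1,j+1}=H(U_{i+1,j},U_{i,j+1}),
\end{equation}
where $H$ belongs to $[i,j]$. The degrees are
\begin{equation}\label{area}
d_{i,j}=1+2A_{i,j}.
\end{equation}
\end{theorem}

Thus $d_{i,j}=1+2ij$ for corner data, and $d_n=1+n(n+1)$ for diagonal data. These are the sequences of~\cite{Vi09}. Formula (\ref{area}) also implies the degree recurrence of~\cite{RoTr}.

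\begin{corollary}
For $Q_5$ and for its non-autonomous extension, $d_{i,j}\le1+2A_{i,j}$ for all coefficients for which the iteration is defined. Equality holds whenever the relation is of type Q.
\end{corollary}

\begin{theorem}\label{t2}
For an equation of type Q, the following are equivalent.
\begin{enumerate}
\item[(a)] The entropy vanishes.
\item[(b)] Opposite edges have proportional biquadratics, as in (\ref{match}).
\item[(c)] The first factorization takes place: $d_{2,2}=9$ for corner data.
\item[(d)] Formula (\ref{area}) holds for every staircase.
\item[(e)] On the quadrant $i,j\ge0$, the equation is gauge equivalent to one of $Q_1,\dots,Q_4$ with parameters $\alpha_i,\beta_j$.
\end{enumerate}
If these fail, then $d_n\ge2^{n+1}-1$ for all $n\geq0$, and there is an equation for which equality holds. If they fail and $H$ is not split, nothing ever cancels, and $\epsilon=\log(1+\sqrt2)$.
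\end{theorem}

Let $r(x)$ be the discriminant of $B(x,x_1)$ with respect to $x_1$. It is a quartic form, with the usual invariants $g_2,g_3$.

\begin{theorem}\label{t3}
(i) Every matched system on a quadrant is gauge equivalent to one of $Q_1,\dots,Q_4$ with parameters $\alpha_i,\beta_j$.

(ii) Take an equation of type Q for which $r$ has four distinct roots and $g_2g_3\ne0$. Its entropy vanishes if and only if it has the form (\ref{q5}), with no change of variables.
\end{theorem}

\section{Singularities of one plaquette}

Values may now lie in any extension field of $\C$, and ``constant'' means in $\PP^1(\C)$. If a non-degenerate biquadratic vanishes at $(x_a,x_b)$, each of the two values is algebraic over the other. In particular both are constant or neither is.

The corner $d$ is {\em free} if $Q$ vanishes identically in $x_d$ at the given values of $x_a,x_b,x_c$. Such triples form the singular curve $C_d$ of~\cite{ABS09}. As noted there, on a solution of $Q=0$ one has $h_{ab}=\partial_cQ\,\partial_dQ$, so that {\em $h_{ab}=0$ if and only if $c$ or $d$ is free}.

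\begin{lemma}\label{l1}
Let $Q$ be of type Q.
\begin{enumerate}
\item[(i)] Fixing two variables never makes $Q$ vanish identically. The projection $C_d\to\{h_{ab}=0\}$ is an isomorphism of curves.
\item[(ii)] For non-constant $x_a$, the corner $d$ is free if and only if
\begin{equation}\label{sign}
h_{ab}=h_{ac}=0,\qquad \partial_bh_{ab}+\partial_ch_{ac}=0 .
\end{equation}
\item[(iii)] The six biquadratics are all irreducible, all split, or all squares.
\item[(iv)] If they are squares, M\"obius changes of $x_b,x_c,x_d$ give $h_{ae}=\kappa_e(x_e-x_a)^2$ for $e=b,c,d$, with constants $\kappa_e\ne0$. In any such coordinates the relation reads
\begin{equation}\label{legs}
\sum_{e=b,c,d}\frac1{\kappa_e\,(x_e-x_a)}=0,\qquad\text{with}\quad\sum_{e=b,c,d}\frac1{\kappa_e}=0 .
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
(i) If $Q$ vanished identically at given $x_a,x_b$, then $h_{ac}(x_a,\cdot)$ would vanish identically, against non-degeneracy. So on $h_{ab}=0$ the bilinear form in $x_c,x_d$ has rank exactly one, and $x_c$ is recovered as its kernel.

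(ii) Differentiating the definition and setting $Q=\partial_dQ=0$ gives, on $C_d$,
\begin{equation}\label{jac}
\partial_bh_{ab}=\partial_cQ\;\partial_b\partial_dQ-\partial_bQ\;\partial_c\partial_dQ=-\partial_ch_{ac}.
\end{equation}
Conversely, assume (\ref{sign}), and lift $(x_a,x_b)$ to $(x_a,x_b,y)\in C_d$. The derivative of $h_{ac}(x_a,\cdot)$ takes the same value at $y$ and at $x_c$. This polynomial has degree exactly two, since $x_a$ is non-constant. Hence $y=x_c$.

(iii) By (i) the six curves have the same number of components. At a non-constant point of $h_{ab}=0$, the derivative $\partial_bh_{ab}$ vanishes exactly when $h_{ab}$ is a square. By (\ref{jac}), this property passes from $h_{ab}$ to $h_{ac}$, hence to all six.

(iv) Each curve $h_{ae}=0$ is the graph of a M\"obius map, which gives the coordinates. In them $C_b,C_c,C_d$ are diagonals, hence so is $C_a$, by (i). So $Q$ vanishes whenever three arguments coincide. With $y_e=x_e-x_a$ this means
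\[
Q=\rho_b\,y_cy_d+\rho_c\,y_by_d+\rho_d\,y_by_c,\qquad\rho_b+\rho_c+\rho_d=0,
\]
where the $\rho_e$ depend at most on $x_a$. Then $\kappa_b=\rho_c\rho_d$, and similarly for $\kappa_c,\kappa_d$. Divide by $\rho_b\rho_c\rho_d\,y_by_cy_d$.
\end{proof}

The next lemma will keep singularities from spreading sideways. It has a mirror image, with the two lattice directions exchanged.

\begin{lemma}\label{l2}
Take a solution of a relation of type Q. Suppose that $x,x_2$ lie in a field $k\supset\C$ and are not both constant, and that $x_1$ is transcendental over $k$. Then $H(x_1,x_2)\ne0$, and $x_1,x_{12}$ are algebraically independent over $\C$. If $L(x,x_2)=0$, the corner $1$ is free. Otherwise $x_{12}$ is transcendental over $k$.
\end{lemma}

\begin{proof}
We have $H\ne0$ because $x_1$ is not algebraic over $x_2$. So the corner $12$ is not free. If $L=0$, the corner $1$ must be free. Then $x_{12}$ is non-constant and lies in $k$, and independence follows.

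If $L\ne0$, then $x_{12}$ is a M\"obius function of $x_1$ over $k$. Thus $(x_1,x_{12})$ is a generic point of the irreducible curve $Q(x,\cdot,x_2,\cdot)=0$. If $x_1,x_{12}$ were dependent over $\C$, this curve would be a component of a complex curve, hence defined over $\C$. The map
\[
\PP^1\times\PP^1\to\PP^3,\qquad(x,x_2)\mapsto Q(x,\cdot,x_2,\cdot)
\]
would then send our non-constant point to a constant one, and so contract a curve. But it is given by bilinear forms with no common zero, by Lemma~\ref{l1}(i). Such a map contracts no curve, since a bilinear form has a zero on every curve of $\PP^1\times\PP^1$.
\end{proof}

\section{Factorization}

In this section the system is any system of relations of type Q. As for birational maps in general~\cite{FaVi93,BeVi99}, a factor cancels when a hypersurface is first contracted and later lands on a point of indeterminacy. We follow one hypersurface at a time.

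On each plaquette, with $Q$ homogenized and $Y$ an arbitrary vector, we have
\[
Q(U,U_1,U_2,Y)=f\,\det(U_{12},Y),\qquad Q(Y,U_1,U_2,U_{12})=\tau\,\det(U,Y).
\]
The second identity defines $\tau$, which is a polynomial because the entries of $U$ are coprime. Computing the determinant of $Q(\cdot,U_1,U_2,\cdot)$ in the bases $(U,Y)$ and $(U_{12},Y)$, and counting degrees, gives
\begin{align}
H(U_{i+1,j},U_{i,j+1})&=f_{i,j}\,\tau_{i,j},\label{Hft}\\
d_{i+1,j+1}&=d_{i,j}+d_{i+1,j}+d_{i,j+1}-\deg f_{i,j}.\label{drec}
\end{align}

Fix an irreducible hypersurface $D$ in the space $(\PP^1)^N$ of initial values. Let $v$ be the order of vanishing along $D$, and let a bar denote restriction to $D$. The $\bar u_{i,j}$ are well defined and solve the system. After a constant M\"obius change we may assume that none is identically $\infty$. Then
\[
v(f)=v(\partial_{12}Q),\qquad v(\tau)=v(\partial_0Q).
\]
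So $\bar f=0$ means that the corner $12$ is free, and $\bar\tau=0$ that the corner $0$ is free.

Solving a plaquette replaces $x$ by $x_{12}$ on the staircase. This is a birational change of variables with Jacobian $-\partial_0Q/\partial_{12}Q$. The Jacobian from the initial staircase to a later one therefore vanishes along $D$ to the order
\begin{equation}\label{J}
J=\sum_{\text{solved plaquettes}}\bigl(v(\tau)-v(f)\bigr).
\end{equation}
We say that $D$ is {\em visible} on the later staircase if its image there is a hypersurface. For a birational map between smooth varieties this is equivalent to $J=0$, and $v$ is then the order of vanishing along the image.

Suppose that $D$ is visible, and solve one more plaquette. There $\bar f\ne0$, since $C_{12}$ has codimension two. If $\bar H\ne0$, then $D$ stays visible. Otherwise the image of $D$ is $Z(x_1,x_2)=0$ for an irreducible factor $Z$ of $H$. We then say that $D$ {\em collapses along $Z$}. In that case $v(\tau)$ is the multiplicity of $Z$ in $H$.

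\subsection*{After a collapse}

Move the origin so that the collapse is at $[0,0]$. Before solving this plaquette, solve all those outside the quadrant $i,j\ge0$. None of these steps is a collapse, since the equation of $D$ remains $Z(u_{1,0},u_{0,1})=0$, and no other plaquette has this pair as its corners $1,2$.

In the quadrant we may therefore compute all orders as if we had started from corner data, with $D=\{Z=0\}$. In particular $\bar u_{0,0}$, $\bar u_{1,0}$ and the $\bar u_{i,0},\bar u_{0,j}$ with $i,j\ge2$ are algebraically independent. We take this corner as large as we wish.

Let $\ell$ be the least $m\ge1$ with $\bar f_{m,m}=0$, and $\ell=\infty$ if there is none. For an equation, $\ell$ depends only on $Z$. We say that the singularity {\em passes} the site $(m,m)$ if $\bar L=0$ on $[m,m-1]$ and $\bar B=0$ on $[m-1,m]$.

\begin{lemma}\label{l3}
(i) $\bar H\ne0$ on $[i,j]$ whenever $i\ne j$ and $\min(i,j)<\ell$.

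(ii) For $1\le m\le\ell$, the values $\bar u_{m+1,m}$ and $\bar u_{m,m+1}$ are non-constant. If the singularity passes $(m,m)$, the corner opposite to this site is free in $[m,m-1]$ and in $[m-1,m]$.

(iii) If it fails to pass $(m,m)$ for some $1\le m\le\ell$, then $\bar H\ne0$ on $[n,n]$ for all $n\ge m$, and $\ell=\infty$.
\end{lemma}

\begin{proof}
Let $k_i$ be the field generated by the $\bar u_{p,0}$ with $p\le i$ and all the $\bar u_{0,q}$. Call $[i,j]$ {\em open} if its restricted values satisfy the hypotheses of Lemma~\ref{l2} with $k=k_i$. We show by induction on $i+j$ that $[i,j]$ is open when $j<\min(i,\ell)$, together with the mirror statement.

All the plaquettes needed to compute $\bar u_{i,j}$ and $\bar u_{i,j+1}$ have $\bar f\ne0$. Off the diagonal this holds by induction and Lemma~\ref{l2}, and on it by the definition of $\ell$. So these two values lie in $k_i$. For $j=0$ the other conditions are clear.

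For $j\ge1$, Lemma~\ref{l2} on $[i-1,j-1]$ shows that $\bar u_{i,j-1}$ and $\bar u_{i,j}$ are algebraically independent. Hence $\bar u_{i,j}$ is non-constant, and $\bar L\ne0$ on $[i,j-1]$. Lemma~\ref{l2} on that plaquette shows that $\bar u_{i+1,j}$ is transcendental over $k_i$. This completes the induction, and (i) and (ii) follow from Lemma~\ref{l2}.

For (iii), suppose by symmetry that $\bar L\ne0$ on $[m,m-1]$. Then $\bar u_{m+1,m}$ is transcendental over $k_m$. As above, $\bar u_{m,m}$ and $\bar u_{m,m+1}$ lie in $k_m$, and the latter is non-constant. So $[m,m]$ is open. By Lemma~\ref{l2}, $\bar H\ne0$ there, whence $m<\ell$, and $\bar L\ne0$ on $[m+1,m]$. Repeat with $m+1$.
\end{proof}

When $\ell$ is finite, we call $[\ell,\ell]$ the plaquette of {\em recovery}. We call the collapse {\em regular} if either $\ell=\infty$, or
\begin{equation}\label{reg}
\bar H\ne0\text{ on }[m,m]\text{ for }0<m<\ell,\qquad v(f_{\ell,\ell})=v(\tau_{0,0}),\qquad v(\tau_{\ell,\ell})=0 .
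\end{equation}

\begin{lemma}\label{l4}
If $\ell$ is finite and the biquadratics are not squares, the first condition in (\ref{reg}) implies the other two.
\end{lemma}

\begin{proof}
Solve all $[i,j]$ with $i,j\le\ell$ except $[\ell,\ell]$. By Lemma~\ref{l3}(i), $J=v(\tau_{0,0})=1$. On $[\ell,\ell]$ write $Q=P+P'x_{12}$. The triple $(\bar x,\bar x_1,\bar x_2)$ is a non-constant point of $C_{12}$. By (\ref{jac}), the determinant $\partial(P,P')/\partial(x_1,x_2)$ equals $\partial_2L\ne0$ at this point.

Let $\eta$ be the wedge product of the differentials of the staircase values other than $x_1,x_2$. It contains $dx$. Since $P=-P'x_{12}$, the form $dx_1\wedge dx_2\wedge\eta$ equals, up to a factor of order zero,
\[
dP\wedge dP'\wedge\eta=P'\;dP'\wedge dx_{12}\wedge\eta .
\]
Hence $1=v(P')+v(dP'\wedge dx_{12}\wedge\eta)$. The first term is positive and the second is non-negative. So $v(f_{\ell,\ell})=v(P')=1$, and $dx_{12}\wedge\eta$ restricts to a non-zero form on $D$.

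In particular $\bar x$ and $\bar x_{12}$ are algebraically independent. As $\bar x_1$ is algebraic over $\bar x$, we get $R(\bar x_1,\bar x_{12})\ne0$. So the corner $0$ is not free.
\end{proof}

\begin{lemma}\label{l5}
Suppose that all collapses are regular. For every $D$, the plaquettes can be solved in an order in which $v(f)>0$ only at the recoveries of earlier collapses. If $\ell$ is always finite, then also $v(\tau)>0$ only at the collapses.
\end{lemma}

\begin{proof}
Solve plaquettes in any order until $D$ collapses, say at $[i,j]$. Solve all those outside the quadrant starting at $[i,j]$, then all those outside the quadrant starting at $[i+\ell,j+\ell]$. By Lemma~\ref{l3}(i) and (\ref{reg}), these have the asserted orders. If $\ell=\infty$, or if the recovery lies outside the rectangle, nothing is left. Otherwise solve the plaquette of recovery. By (\ref{J}) and (\ref{reg}), $D$ is visible again, and we start over.
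\end{proof}

\section{Matched edges: quadratic growth}

\begin{proof}[Proof of Theorem~\ref{t1}]
We show that every collapse is regular, with $\ell=1$. On $[0,0]$ the corner $0$ is free, so $\bar R=\bar T=0$, and $\bar u_{1,1}$ is non-constant. By the matching, the singularity passes $(1,1)$. By Lemma~\ref{l3}(ii), the corner opposite to $(1,1)$ is free in each of $[0,0]$, $[1,0]$ and $[0,1]$.

Hence the biquadratics of the four edges at $(1,1)$ all vanish on $D$. Let $\delta_E,\delta_N,\delta_W,\delta_S$ be their derivatives with respect to the far end of the edge, labelled by compass direction and restricted to $D$. Lemma~\ref{l1}(ii) gives
\[
\delta_W+\delta_S=0,\qquad\delta_S+\delta_E=0,\qquad\delta_W+\delta_N=0 .
\]
Therefore $\delta_E+\delta_N=0$. By the same lemma the corner $12$ of $[1,1]$ is free, so $\ell=1$.

If the biquadratics are not squares, Lemma~\ref{l4} gives regularity. If they are squares, write the four relations around $(1,1)$ in the form (\ref{legs}), centred at this site. In the alternating sum the nearest neighbours drop out, as in the passage to Toda systems of~\cite{BoSu02}. This leaves
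\[
\frac{c_1}{u_{2,2}-u_{1,1}}+\frac{c_2}{u_{0,0}-u_{1,1}}=\frac{c_3}{u_{2,0}-u_{1,1}}+\frac{c_4}{u_{0,2}-u_{1,1}}
\]
with non-zero constants. The values $\bar u_{0,0},\bar u_{1,1},\bar u_{2,0},\bar u_{0,2}$ are algebraically independent. Since $\bar u_{2,1}$ and $\bar u_{1,1}$ are algebraic over each other, the same is true of $\bar u_{2,2},\bar u_{2,1},\bar u_{2,0},\bar u_{0,2}$. So $\bar R\ne0$ on $[1,1]$, which gives $v(\tau_{1,1})=0$. Moreover $D$ is visible once the four plaquettes are solved, and (\ref{J}) gives $v(f_{1,1})=v(\tau_{0,0})$.

Lemma~\ref{l5} now shows that $v(f_{i+1,j+1})=v(\tau_{i,j})$ everywhere, and that $v(f_{i,j})=0$ when $(i,j)$ is on the initial staircase. This holds for every $D$, so (\ref{ff}) follows from (\ref{Hft}).

By (\ref{ff}) and (\ref{drec}), the quantity $2d_{i,j}-\deg f_{i,j}$ is unchanged under $(i,j)\to(i+1,j+1)$. It equals $2$ on the staircase. Thus (\ref{drec}) becomes
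\[
d_{i+1,j+1}-d_{i+1,j}-d_{i,j+1}+d_{i,j}=2 .
\]
The function $1+2A_{i,j}$ satisfies the same recurrence, with the same initial values.
\end{proof}

Remark: for corner data $\deg f_{i,j}=4ij$. The factors of degrees $4$ and $16$ reported in~\cite{Vi09} agree with $f_{1,1}$ and $f_{2,2}$.

\begin{proof}[Proof of the Corollary]
The system obtained by reflecting a relation of type Q in the edges is matched by construction. For (\ref{q5}) the reflected system is the equation itself. This gives the case of equality.

For arbitrary $Q$, iterate the reflected system without cancelling. At $(i,j)$ one gets a pair of forms of fixed multidegree, depending polynomially on $Q$. For $Q$ in a dense set, it is the product of a form and a pair of degree $1+2A_{i,j}$. Such products make up a closed set, the cone over finitely many images of projective varieties. So the factorization persists for all $Q$.
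\end{proof}

\section{Unmatched edges: exponential growth}

Take an equation of type Q for which (\ref{match}) fails. By symmetry, assume that $R$ is not proportional to $L$.

By Lemma~\ref{l1}(i), the curve $C_0$ puts the components of $H=0$ and of $R=0$ in bijection. If a factor $Z$ has finite $\ell$, its singularity passes $(1,1)$, by Lemma~\ref{l3}(iii). The corresponding component of $R=0$ is then also a component of $L=0$.

If the biquadratics are irreducible or squares, this would make $R$ proportional to $L$. So $\ell=\infty$, and by Lemma~\ref{l5} every $f_{i,j}$ is constant. Then $d_{n+2}=2d_{n+1}+d_n$, and $\epsilon=\log(1+\sqrt2)$. The same conclusion holds in the split case if neither factor has finite $\ell$.

There remains the split case in which one factor $Z$ has finite $\ell$. The other factor has $\ell=\infty$, since $L$ and $R$ share only one component.

{\em The collapse along $Z$ is regular.} By Lemma~\ref{l3}(iii), the singularity passes $(m,m)$ for all $1\le m\le\ell$. Put
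\[
t_m=(\bar u_{m+1,m},\,\bar u_{m,m+1},\,\bar u_{m+1,m+1}),\qquad0\le m<\ell .
\]
By Lemmas~\ref{l3}(ii) and~\ref{l1}(i), the triple $t_m$ determines the corners $0,1,2$ of $[m+1,m+1]$. Unless the corner $12$ is free there, it determines $t_{m+1}$. The rule is rational and does not depend on $m$.

Suppose that $\bar H=0$ on $[m,m]$ for some $0<m<\ell$. Since $\bar f_{m,m}\ne0$, the triple $t_m$ is a non-constant point of $C_0$. Its projection to $R=0$ lies on $L=0$, because the singularity passes $(m+1,m+1)$. So $t_m$ and $t_0$ are generic points of the same component of $C_0$. They must then reach a free corner $12$ after the same number of steps, that is, $\ell-m=\ell$. This is absurd, and Lemma~\ref{l4} applies.

By Lemma~\ref{l5}, $f_{i+\ell,j+\ell}$ therefore divides $Z(U_{i+1,j},U_{i,j+1})$ for every solved plaquette $[i,j]$, and all other $f$ are constant. The form $Z$ is bilinear, so for corner data $d_{2,2}\ge13-2=11$.

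For diagonal data, let $\gamma_n=\deg f_{i,j}$ with $i+j=n$. Then
\[
d_{n+2}=2d_{n+1}+d_n-\gamma_n ,
\]
where $\gamma_n=0$ for $n<2\ell-1$, and $\gamma_n\le2d_{n+1-2\ell}$ otherwise. We claim that $d_{n+2}\ge2d_{n+1}+1$ for all $n\ge-1$. This is clear when $\gamma_n=0$. Otherwise $0\le n+1-2\ell\le n-1$, and by induction $\gamma_n\le2d_{n-1}\le d_n-1$. The claim follows, and $d_0=1$ gives
\[
d_n\ge2^{n+1}-1 .
\]

\subsection*{The bound is attained}

Take
\begin{align*}
Q={}&(xx_1+x_2x_{12})-2(xx_{12}+x_1x_2)-(xx_2+x_1x_{12})\\
&+2(x+x_1-x_2-x_{12})+4 .
\end{align*}
Up to exchanging the two directions, this belongs to Case 8 of~\cite{HiVi07}, where the growth rate $2$ was found experimentally. Its biquadratics are
\begin{gather*}
B(y,z)=2(y+z)(y+z+2),\qquad T(y,z)=2(y+z)(y+z-2),\\
L=R=-2(y-z)(y-z+2),\qquad H=h_{0,12}=4-(y+z)^2 .
\end{gather*}
So it is of type Q and is not matched. Along $Z=x_1+x_2+2$, with $\bar u_{1,0}=t$, one finds
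\[
\bar u_{0,1}=-t-2,\qquad\bar u_{1,1}=t+2,\qquad\bar u_{2,1}=-t-2,\qquad\bar u_{1,2}=t+4 .
\]
Since $Q(t+2,-t-2,t+4,\cdot)\equiv0$, we have $\ell=1$. At the recovery $\bar Z=4\ne0$. Along the other factor, $\bar u_{0,1}=2-t$ and $\bar u_{1,1}=t$, so the singularity does not pass $(1,1)$.

By Lemma~\ref{l3} and the proof of Lemma~\ref{l5}, $\bar Z$ thus vanishes only at collapses along $Z$. Hence $f_{i+1,j+1}=Z(U_{i+1,j},U_{i,j+1})$ up to a constant. So $\gamma_n=2d_{n-1}$ for $n\ge1$, and $d_n=2^{n+1}-1$.

\begin{proof}[Proof of Theorem~\ref{t2}]
By Theorem~\ref{t1}, (b) implies (d), which implies (a) and (c). We have just shown that if (b) fails then (a) and (c) fail, and we have proved the final assertions. Theorem~\ref{t3}(i), proved below, shows that (b) implies (e). Conversely, in the systems of (e) adjacent plaquettes give their common edge proportional biquadratics, and this property is gauge invariant.
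\end{proof}

Remark: some non-degeneracy is needed for the first factorization to imply the others. For $x_{12}=x+x_1x_2$, the degrees of $u_{2,2}$ in $u_{0,0},u_{1,0},u_{0,1},u_{2,0},u_{0,2}$ are $2,2,2,1,1$, against the generic $3,4,4,1,1$. The whole of $H$, which here lies at infinity, has cancelled. Yet the iterates are polynomials with positive coefficients, and their total degree doubles from one diagonal to the next.

\section{Back to $Q_4$}

We use the following facts from~\cite{ABS09} (Lemma 1, Theorems 2 and 3, and the proof of the latter).
\begin{itemize}
\item The discriminant $r_a(x_a)$ of $h_{ab}$ with respect to $x_b$ does not depend on $b$. The four quartics $r_a$ have the same $g_2,g_3$.
\item A M\"obius change and a scaling bring a quartic $r$ to one of the forms $(x^2-1)(k^2x^2-1)$, $x^2-1$, $x^2$, $x$, $1$, $0$. To each form belongs a family of symmetric biquadratics $h(x,y;\alpha)$ with discriminant $r$. Every non-degenerate biquadratic with discriminant $r(x)$ becomes one of these after a M\"obius change of $y$ alone.
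\item To each form belongs a family $Q(\alpha,\beta)$ of relations (\ref{q5}): respectively $Q_4$, two cases of $Q_3$, $Q_2$, and two cases of $Q_1$. For generic parameters it is of type Q, and its pair $(B,L)$ is proportional to $(h(\cdot,\cdot;\alpha),h(\cdot,\cdot;\beta))$. For $r=0$ it is (\ref{legs}), with $h=(x-y)^2/2\alpha$.
\item For the first form, $h(x,y;\alpha)=0$ is the curve $x=\sn z$, $y=\sn(z\pm\alpha)$. Every biquadratic with discriminants $r(x)$ and $r(y)$ belongs to this family.
\end{itemize}

\begin{lemma}\label{l6}
A relation of type Q with $B=h(\cdot,\cdot;\alpha)$ and $L=h(\cdot,\cdot;\beta)$ becomes a multiple of $Q(\alpha,\beta)$ after a M\"obius change of $x_{12}$.
\end{lemma}

\begin{proof}
For squares this is Lemma~\ref{l1}(iv). Otherwise write $Q=P+P'x_{12}$. Regard a trilinear form in $x,x_1,x_2$ as the vector of its two coefficients with respect to $x$, so that $\det(P,P')=\pm H$. If a trilinear form $G$ vanishes on $C_{12}$, the biquadratics $\det(G,P)$ and $\det(G,P')$ vanish on $H=0$. They are thus constant multiples of $H$. By Cramer's rule, $G$ is a constant linear combination of $P$ and $P'$.

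By Lemma~\ref{l1}(ii), the curve $C_{12}$ is given by (\ref{sign}), in terms of $B$ and $L$ alone. The two coefficients of $Q(\alpha,\beta)$ with respect to $x_{12}$ vanish on this curve for generic parameters, hence always, by continuity. (At a pole of its coefficient $\sn(\alpha+\beta)$, we first divide $Q_4$ by that coefficient.) They are linearly independent: in the normal forms of~\cite{ABS09} they are non-zero, of total degrees $1$ and $2$ for $Q_1,Q_2,Q_3$, and of opposite parity for $Q_4$. So they form another basis of the span of $P,P'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t3}]
(i) In a matched system all the edges at a site give the same quartic. Normalize it at the origin, scaling all relations by one constant. Moving out along the two axes, change each new variable so that the successive edges carry $h(\cdot,\cdot;\alpha_i)$ and $h(\cdot,\cdot;\beta_j)$.

Now treat the plaquettes in order of increasing $i+j$. Lemma~\ref{l6} brings $[i,j]$ to a multiple of $Q(\alpha_i,\beta_j)$ by a change of $u_{i+1,j+1}$. This relation has $T=B$ and $R=L$, so the lemma applies again to the next plaquettes.

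(ii) By Theorem~\ref{t2}, it suffices to show that (\ref{match}) implies the form (\ref{q5}). The four quartics are $r$, $\lambda^2r$, $\mu^2r$ and $\lambda^2\mu^2r$. They have the same non-zero $g_2,g_3$, which are homogeneous of degrees $2$ and $3$. So $\lambda^2=\mu^2=1$.

After a common M\"obius change and a scaling, all four quartics equal $(x^2-1)(k^2x^2-1)$. Then $B=h(\cdot,\cdot;\alpha)$ and $L=h(\cdot,\cdot;\beta)$. By Lemma~\ref{l6}, $Q$ is $Q_4$ with $x_{12}$ replaced by $M(x_{12})$, where the M\"obius map $M$ permutes the roots of $r$.

Since $g_2g_3\ne0$, $M(y)$ is one of $\pm y$, $\pm1/(ky)$. So $M(\sn z)=\sn(z+\omega)$ with $2\omega\equiv0$ modulo the periods of $\sn$. The curve $T=0$ consists of the points $(\sn z,\sn(z\pm\alpha+\omega))$. It coincides with $B=0$ only if $\omega\equiv0$ or $\omega\equiv2\alpha$. Likewise $\omega\equiv0$ or $\omega\equiv2\beta$.

If $\omega\not\equiv0$, then $2(\alpha\pm\beta)\equiv0$. On $C_{12}$ the value $x_2$ is then a M\"obius function of $x_1$, so the biquadratics are reducible. This is impossible, since $r$ is not a square. Hence $M$ is the identity. Undoing the common M\"obius change leaves $Q$ in the family (\ref{q5}).
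\end{proof}

\section{Conclusion and perspectives}

\begin{itemize}
\item For equations of type Q, vanishing entropy, the first factorization, and consistency around the cube up to gauge are one property. It can be read off a single plaquette, from (\ref{match}).
\item Condition (\ref{match}) is invariant under the reflections of the lattice. So the entropy vanishes for all four diagonal directions of evolution, or for none.
\item The de-autonomisations of $Q_4$ were raised as a question in~\cite{Vi09}. Theorem~\ref{t3}(i) finds all the matched ones. Whether an unmatched system with varying coefficients can have zero entropy is not settled here.
\item We have not listed the entropies between $\log2$ and $\log(1+\sqrt2)$ which occur in the split case. For relations with degenerate biquadratics we have only the upper bound of the Corollary. Their classification will need other arguments, since Lemma~\ref{l2} uses non-degeneracy.
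\end{itemize}

\end{document}
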